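\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\title{On the extremal role of two-component mixtures\\
for Poincar\'e and logarithmic Sobolev inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newcommand{\dR}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Cov}{\mathbf{Cov}}
\newcommand{\Ent}{\mathbf{Ent}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\CP}{C_{\mathrm{PI}}}
\newcommand{\CG}{C_{\mathrm{GI}}}
\newcommand{\te}{\theta}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}
\maketitle

\begin{abstract}
We show that among all mixtures of a given family of laws, those with two
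components are the worst for the Poincar\'e and logarithmic Sobolev
inequalities. We sharpen the two-component theorem of Chafa\"\i{} and Malrieu
and extend it to every dimension and every mixing law. When the pairwise
chi-square divergences are at most $\chi$, the worst loss due to mixing is
exactly $1+\chi/4$ for the Poincar\'e constant, and is asymptotic to
$\chi/(2\log\chi)$ for the logarithmic Sobolev constant. For Gaussian
components, and more generally uniformly log-concave ones, we find the optimal
logarithmic Sobolev constant in two situations. If the mixing law has bounded
diameter, the symmetric mixture of two Gaussians is extremal in every
dimension, which halves the best known exponent. If the mixing law only has
sub-Gaussian concentration, with parameter $\kappa<1$, the optimal constant is
$2(1+\kappa^2)^2/(1-\kappa^2)^2$. At $\kappa=1$ a uniform Poincar\'e inequality
survives, and beyond this value it is lost too.
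\end{abstract}

{\footnotesize
\noindent\textbf{Keywords.} Mixtures of distributions; Gaussian convolutions;
Poincar\'e inequalities; logarithmic Sobolev inequalities; concentration of
measure; Gaussian isoperimetry; two-point maximum principle.

\medskip
\noindent\textbf{AMS-MSC.} 60E15; 46E35; 39B62; 35B50.

\tableofcontents}

\section{Introduction}

Mixtures arise whenever a law depends on a hidden random parameter, as in
latent variable models or in the smoothing of a measure by noise. They may be
much less well connected than their components. The basic example is
\[
\gamma_a=\tfrac12\cN(-a,1)+\tfrac12\cN(a,1),
\]
whose potential has, for large $a$, two wells separated by a barrier of height
about $a^2/2$. The purpose of this work is to determine how much a functional
inequality can deteriorate under mixing, and which mixtures are the worst.

Let $(\mu_\te)_{\te\in\Theta}$ be a family of laws on $\dR^d$ such that
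$\te\mapsto\mu_\te(A)$ is measurable for every Borel set $A$. A \emph{mixing
law} $\nu$ on $\Theta$ produces the mixture
$\mu_\nu=\int\mu_\te\,\nu(d\te)$. A two-component mixture is written
$\mu_p=p\mu_1+q\mu_0$, always with $q=1-p$. For a law $\mu$, we denote by
$\CP(\mu)$ and $\CG(\mu)$ the smallest constants in $[0,\infty]$ for which the
Poincar\'e and the Gross logarithmic Sobolev inequalities
\[
\Var_\mu(f)\leq\CP(\mu)\,\bE_\mu|\nabla f|^2,
\qquad
\Ent_\mu(f^2)\leq\CG(\mu)\,\bE_\mu|\nabla f|^2
\]
hold for all smooth bounded $f$ with bounded gradient. Here
$\Ent_\mu(g)=\bE_\mu\Psi(g)-\Psi(\bE_\mu g)$ with $\Psi(x)=x\log x$. One always
has $2\CP\leq\CG$, and $\CG=2\CP=2$ for a standard Gaussian law. We set
\[
P=\sup_\te\CP(\mu_\te),\qquad G=\sup_\te\CG(\mu_\te),\qquad
\Lambda(p)=\frac{\log q-\log p}{q-p},
\]
with $\Lambda(1/2)=2$. The standard Gaussian density and distribution function
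are $\varphi$ and $\Phi$. We shall often use the entropy inequality
$\bE_Qh\leq\KL(Q|\mu)+\log\bE_\mu e^h$, where $\KL$ is the relative entropy.

\medskip
\textbf{The case of mixtures.} Given $\mu_0$ and $\mu_1$, let $I(p)$ be the
smallest constant such that
\[
(\bE_{\mu_1}f-\bE_{\mu_0}f)^2\leq I(p)\,\bE_{\mu_p}|\nabla f|^2
\]
for all $f$ as above. For laws on $\dR$ with densities $f_i$ and distribution
functions $F_i$, Chafa\"\i{} and Malrieu \cite[Lemma 4.3 and Theorem 4.4]{CM}
proved that $I(p)=\int(F_1-F_0)^2/(pf_1+qf_0)$ and that
\begin{equation}\label{eq:CM}
\CP(\mu_p)\leq P+pqI(p),\qquad
\CG(\mu_p)\leq G+\Lambda(p)\bigl(pqI(p)+P\bigr).
\end{equation}
The last bound always diverges as $p\to0$. They showed that the true constant
may diverge as well, and they left open the multivariate and non-finite cases.
Schlichting \cite{Sch} treated two components in $\dR^d$ at finite chi-square
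divergence. Chen, Chewi and Niles-Weed \cite{CCN} allowed arbitrary mixing
laws: if all pairwise chi-square divergences are at most $\chi$, then
\begin{equation}\label{eq:CCN}
\CP(\mu_\nu)\leq(2+\chi)P,\qquad
\CG(\mu_\nu)\leq6(1+\chi)\bigl(1+\log(1+\chi)\bigr)G.
\end{equation}

The Gaussian convolutions $\nu*\cN(0,\sigma^2\mathrm{Id})$, with $\nu$
supported in a ball of radius $R$, were studied in \cite{Zim,WW,BGMZ}. The
first dimension-free bound on $\CG$ valid for all $R/\sigma$ is
$12(4R^2+\sigma^2)e^{4R^2/\sigma^2}$, from \cite{CCN}. The best bound known to
us is $2\sigma^2e^{R^2/\sigma^2}$. It follows from a Lipschitz transport map of
Mikulincer and Shenfeld \cite[Theorem 2]{MS}, whose Lipschitz constant cannot be
improved. For $\nu$ with sub-Gaussian tails, the inequality holds when
$\sigma^2$ exceeds the variance proxy of $\nu$ and may fail when it is smaller,
see Wang and Wang \cite{WW} and Block, Jia, Polyanskiy and Rakhlin \cite{BJPR}.
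The explicit bound of \cite{CCN} in this setting involves a square-exponential
moment of $\nu$, which typically grows exponentially with $d$.

\medskip
\textbf{Outline of the article.} Section \ref{se:red} shows that the supremum
of $\CP(\mu_\nu)$, or of $\CG(\mu_\nu)$, over all mixing laws equals the
supremum over two-component mixtures. In Section \ref{se:gen} we strengthen
\eqref{eq:CM} in every dimension, and we remove its divergence as soon as a
R\'enyi divergence of some order $\alpha>1$ is finite. This gives bounds for
arbitrary mixtures. In particular, the best factors that can replace those of
\eqref{eq:CCN} are $1+\chi/4$ and $(1+o(1))\chi/(2\log\chi)$, as
$\chi\to\infty$ for the latter.

Section \ref{se:lc} gives optimal constants for uniformly log-concave
components. For Gaussian convolutions the results read as follows, in every
dimension. If the support of $\nu$ has diameter at most $2R$, then
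\begin{equation}\label{eq:main1}
\CG\bigl(\nu*\cN(0,\sigma^2\mathrm{Id})\bigr)
\leq2\sigma^2\,\CP(\gamma_{R/\sigma})
\leq2\sigma\sqrt{\sigma^2+R^2}\;e^{R^2/(2\sigma^2)},
\end{equation}
and the first inequality is an equality when $\nu$ is uniform on two points at
distance $2R$. If instead
$\bE_\nu e^{\lambda(h-\bE_\nu h)}\leq e^{\tau^2\lambda^2/2}$ for all
$1$-Lipschitz $h$ and real $\lambda$, and if $\sigma>\tau$, then
\begin{equation}\label{eq:main2}
\CG\bigl(\nu*\cN(0,\sigma^2\mathrm{Id})\bigr)
\leq2\sigma^2\left(\frac{\sigma^2+\tau^2}{\sigma^2-\tau^2}\right)^2,
\end{equation}
and this constant is optimal for all such $\sigma$ and $\tau$. The examples
which establish optimality are gathered in Section \ref{se:gal}.

\medskip
\textbf{Open problems.} We determine the optimal logarithmic Sobolev factor in
\eqref{eq:CCN} only asymptotically. We do not know the optimal Poincar\'e
constant under the hypothesis of \eqref{eq:main2}, and we do not classify the
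equality cases in \eqref{eq:main1}. Finally, \cite{CCN} also contains bounds
under moment conditions on the divergences. These are not implied by our
results, and their optimal form remains to be found.

\section{General reduction to two-component mixtures}\label{se:red}

Both inequalities are linear in the measure, except for one term which depends
on it through a single integral. Once this integral is fixed, two components
suffice.

\begin{thm}[Two components are the worst]\label{th:red}
For every family $(\mu_\te)_{\te\in\Theta}$ of laws on $\dR^d$,
\[
\sup_\nu\CG(\mu_\nu)
=\sup_{\te,\te'\in\Theta}\ \sup_{p\in[0,1]}\CG(p\mu_\te+q\mu_{\te'}),
\]
and the same identity holds for $\CP$.
\end{thm}

The underlying description of the extreme points of a moment set is classical.
It was used in a similar way by Ordentlich and Polyanskiy \cite{OP} for strong
data processing constants.

\begin{proof}[Proof of Theorem \ref{th:red}]
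Let $C$ be the right hand side, which we may assume finite. Fix $\nu$ and $f$,
and set
\[
g(\te)=\bE_{\mu_\te}f^2,\qquad m=\bE_\nu g,\qquad
k(\te)=\bE_{\mu_\te}\bigl(\Psi(f^2)-C|\nabla f|^2\bigr)-\Psi(m).
\]
We must show that $\bE_\nu k\leq0$. By definition of $C$, we have
$pk(\te)+qk(\te')\leq0$ whenever $pg(\te)+qg(\te')=m$. If $g=m$ almost surely,
take $p=1$. Otherwise $s=\bE_\nu(g-m)_+=\bE_\nu(m-g)_+$ is positive. For
$g(\te)>m\geq g(\te')$, the choice $p=(m-g(\te'))/(g(\te)-g(\te'))$ gives
\[
(m-g(\te'))\,k(\te)+(g(\te)-m)\,k(\te')\leq0.
\]
Integrating over $\{g>m\}\times\{g\leq m\}$ with respect to $\nu\otimes\nu$
yields $s\,\bE_\nu k\leq0$. For $\CP$, repeat the argument with
$g(\te)=\bE_{\mu_\te}f$ and $k(\te)=\bE_{\mu_\te}(f^2-C|\nabla f|^2)-m^2$.
\end{proof}

\section{Gross-Poincar\'e inequalities for mixtures of arbitrary laws}
\label{se:gen}

For $\alpha>1$, let $R_\alpha$ be the largest R\'enyi divergence of order
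$\alpha$ within the family:
\[
R_\alpha=\sup_{\te,\te'}\frac1{\alpha-1}
\log\bE_{\mu_{\te'}}\Bigl[\Bigl(\frac{d\mu_\te}{d\mu_{\te'}}\Bigr)^\alpha\Bigr],
\]
with $R_\alpha=\infty$ unless the laws are all equivalent. The largest
chi-square divergence is $e^{R_2}-1$.

\subsection{Control of the constants of a two-component mixture}

\begin{thm}[Two-component mixtures in any dimension]\label{th:two}
Let $\mu_0,\mu_1$ be laws on $\dR^d$ and let $p\in(0,1)$. Then
\begin{gather}
pqI(p)\leq\CP(\mu_p)\leq P+pqI(p),\label{eq:two1}\\
\CG(\mu_p)\leq G+\Lambda(p)\bigl(pqI(p)+\max(p,q)P\bigr).\label{eq:two2}
\end{gather}
Moreover, for every $\alpha>1$ such that $R_\alpha<\infty$,
\begin{equation}\label{eq:two3}
\CG(\mu_p)\leq\frac{\alpha}{\alpha-1}\,G+(2+R_\alpha)P
+\min\bigl(\Lambda(p),2+R_\alpha\bigr)\,pqI(p).
\end{equation}
\end{thm}

The bounds \eqref{eq:two1} and \eqref{eq:two2} contain \eqref{eq:CM} and follow
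the scheme of \cite{CM}. The main new point is \eqref{eq:two3}, in which the
divergent term $\Lambda(p)P$ has disappeared.

\begin{proof}[Proof of Theorem \ref{th:two}]
Fix $f$ and write $m_i=\bE_{\mu_i}f^2$, $s_i=\Var_{\mu_i}(f)^{1/2}$,
\[
\Delta=\bE_{\mu_1}f-\bE_{\mu_0}f,\qquad S=ps_1^2+qs_0^2,\qquad
\cE=\bE_{\mu_p}|\nabla f|^2.
\]
Then $S\leq P\cE$ and $\Delta^2\leq I(p)\cE$, and the identity
$\Var_{\mu_p}(f)=S+pq\Delta^2$ gives \eqref{eq:two1}. Similarly,
\[
\Ent_{\mu_p}(f^2)\leq G\cE+B,\qquad
B=p\Psi(m_1)+q\Psi(m_0)-\Psi(pm_1+qm_0).
\]
If $m_0=m_1$ then $B=0$. Otherwise we may assume by symmetry that $m_1>m_0$,
and we define $\omega\geq0$ by $B=pq\,\omega\,(\sqrt{m_1}-\sqrt{m_0})^2$. The
logarithmic Sobolev inequality for Bernoulli laws \cite[Lemma 4.1]{CM} states
that $\omega\leq\Lambda(p)$. Since $\sqrt{m_i}$ is the Euclidean norm of
$(\bE_{\mu_i}f,s_i)$,
\begin{equation}\label{eq:tri}
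(\sqrt{m_1}-\sqrt{m_0})^2\leq\Delta^2+(s_1-s_0)^2.
\end{equation}
Also $pq(s_1-s_0)^2\leq pq\max(s_0^2,s_1^2)\leq\max(p,q)S$. This proves
\eqref{eq:two2}.

Assume now that $R_\alpha<\infty$, so that $m_0>0$. Put $r=d\mu_1/d\mu_0$ and
$Q=f^2\mu_1/m_1$. Then $m_0/m_1=\bE_Q(1/r)$. Jensen's inequality, followed by
the entropy inequality applied to $(\alpha-1)\log r$, gives
\[
\log\frac{m_1}{m_0}\leq\bE_Q\log r\leq R_\alpha+\frac{\xi}{m_1},
\qquad\text{where}\quad\xi=\frac{\Ent_{\mu_1}(f^2)}{\alpha-1}.
\]
(For $\alpha=2$ this is \cite[Lemma 1]{CCN}.) By Lemma \ref{le:bern} below,
$\omega\leq2+R_\alpha+\xi/m_1$. Hence
\[
pq\,\omega z\leq(2+R_\alpha)\,pq\,z+p\xi\qquad\text{for all }z\in[0,m_1].
\]
Both $z=(s_1-s_0)^2$ and $z=(\sqrt{m_1}-\sqrt{m_0})^2$ belong to $[0,m_1]$.
Together with \eqref{eq:tri}, these two choices give respectively
\[
B\leq\Lambda(p)\,pq\Delta^2+(2+R_\alpha)S+p\xi
\quad\text{and}\quad
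B\leq(2+R_\alpha)(pq\Delta^2+S)+p\xi.
\]
Since $p\xi\leq G\cE/(\alpha-1)$, we obtain \eqref{eq:two3}.
\end{proof}

\begin{lem}[Two-point bound, uniform in the weights]\label{le:bern}
For $m_1>m_0>0$ and $p\in(0,1)$,
\[
p\Psi(m_1)+q\Psi(m_0)-\Psi(pm_1+qm_0)
\leq pq\Bigl(2+\log\frac{m_1}{m_0}\Bigr)(\sqrt{m_1}-\sqrt{m_0})^2.
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{le:bern}]
The left hand side is $pq(m_1-m_0)^2$ times the second divided difference of
$\Psi$ at the nodes $m_0$, $pm_1+qm_0$, $m_1$. As $\Psi''$ is decreasing, this
divided difference increases when the middle node is moved to $m_0$. This gives
the upper bound $pq\,(m_1\log(m_1/m_0)-m_1+m_0)$. With $t=\sqrt{m_1/m_0}$, it
remains to check that
\[
\frac{(t-1)(3t-1)}{4t-2}-\log t\geq0\qquad(t\geq1).
\]
This function vanishes at $1$ and has derivative
$(t-1)^2(3t-1)/(t(2t-1)^2)\geq0$.
\end{proof}

\subsection{Bounds which are uniform over the mixing law}

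For a general family, let $\overline I$ be the supremum of $I(1/2)$ over all
pairs of components. Let $\delta$ be the infimum over all pairs of the overlap,
that is, of the total mass of $\mu_\te\wedge\mu_{\te'}$.

\begin{cor}[Arbitrary mixtures]\label{co:gen}
Set $M=\min(P+\overline I/2,\,P/\delta)$, where $P/\delta=\infty$ if
$\delta=0$. Then
\[
\max(P,\overline I/4)\leq\sup_\nu\CP(\mu_\nu)\leq M
\quad\text{and}\quad
\sup_\nu\CG(\mu_\nu)\leq\frac\alpha{\alpha-1}\,G+(2+R_\alpha)M
\]
for every $\alpha>1$ such that $R_\alpha<\infty$.
\end{cor}

Thus a Poincar\'e inequality holds uniformly over all mixtures if and only if
$P$ and $\overline I$ are finite. The Bretagnolle--Huber inequality gives
$\delta\geq e^{-R_\alpha}/2$, so a uniform logarithmic Sobolev inequality holds
as soon as $G$ and one $R_\alpha$ with $\alpha>1$ are finite. The order
$\alpha=1$ is not enough: the two components of \cite[Section 4.5.5]{CM} have
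finite relative entropy in both directions, and $\CG(\mu_p)$ is unbounded.

\begin{proof}[Proof of Corollary \ref{co:gen}]
By Theorems \ref{th:red} and \ref{th:two}, it suffices to show that
$P+pqI(p)\leq M$ for every pair and every $p\in(0,1)$. Since
$\mu_p\geq2\min(p,q)\mu_{1/2}$, we have $pqI(p)\leq I(1/2)/2$. The other bound
comes from the next lemma.
\end{proof}

\begin{lem}[Control of the mean-difference by the overlap]\label{le:over}
Let $f_0,f_1$ be the densities of $\mu_0,\mu_1$ with respect to a common
measure. Then $H(p)=\int f_0f_1/(pf_1+qf_0)$ is at least $\int\min(f_0,f_1)$,
and $P+pqI(p)\leq P/H(p)$ if $H(p)>0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{le:over}]
The first claim follows from $pf_1+qf_0\leq\max(f_0,f_1)$. The function
$\pi=pf_1/(pf_1+qf_0)$ satisfies $\Cov_{\mu_p}(f,\pi)=pq\Delta$ and
$\Var_{\mu_p}(\pi)=pq(1-H(p))$. By the Cauchy--Schwarz inequality,
$pq\Delta^2\leq(1-H(p))(S+pq\Delta^2)$. Therefore
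$pq\Delta^2\leq(1/H(p)-1)S\leq(1/H(p)-1)P\cE$.
\end{proof}

Let $M_{\mathrm{PI}}(\chi)$ and $M_{\mathrm{GI}}(\chi)$ be the smallest
constants such that $\CP(\mu_\nu)\leq M_{\mathrm{PI}}(\chi)P$ and
$\CG(\mu_\nu)\leq M_{\mathrm{GI}}(\chi)G$ for every $d$, every family whose
pairwise chi-square divergences are at most $\chi$, and every $\nu$.

\begin{thm}[Optimal dependence on the chi-square divergence]\label{th:chi}
For every $\chi>0$,
\[
M_{\mathrm{PI}}(\chi)=1+\frac\chi4
\qquad\text{and}\qquad
M_{\mathrm{GI}}(\chi)\leq3+\frac{\log(1+\chi)}2+\frac\chi4.
\]
Moreover $M_{\mathrm{GI}}(\chi)\sim\chi/(2\log\chi)$ as $\chi\to\infty$.
\end{thm}

For two components, the upper bound on $M_{\mathrm{PI}}$ is due to Schlichting
\cite{Sch}. The gain of a logarithm in $M_{\mathrm{GI}}$ is of the same nature
as in Talagrand's $L^1$--$L^2$ inequality \cite{Tal}.

\begin{proof}[Proof of Theorem \ref{th:chi}]
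The lower bounds are proved in Section \ref{ss:bridge}. For the upper bounds,
Theorem \ref{th:red} allows us to consider two components only. Let
$r=d\mu_1/d\mu_0$, and subtract a constant from $f$ so that $\bE_{\mu_0}f=0$.
Then $\Delta=\bE_{\mu_0}((r-1)f)$, whence $\Delta^2\leq\chi s_0^2$. By symmetry
$\Delta^2\leq\chi s_1^2$. Thus $\Delta^2\leq\chi S$ and $I(p)\leq\chi P$, and
\eqref{eq:two1} gives the Poincar\'e bound. The logarithmic mean exceeds the
geometric mean, so $\Lambda(p)pq\leq\sqrt{pq}\leq1/2$. Using $P\leq G/2$, we
get from \eqref{eq:two3} with $\alpha=2$ that
\begin{equation}\label{eq:chi}
\CG(\mu_p)\leq\Bigl(3+\frac{\log(1+\chi)}2\Bigr)G+\frac{I(p)}2.
\end{equation}
This proves the explicit bound on $M_{\mathrm{GI}}$.

We now improve the estimate of $I(p)$. Let $T,\eps>0$, $A=\{r>T\}$ and
$\cE_i=\bE_{\mu_i}|\nabla f|^2$. We have $\mu_0(A)\leq1/T$ and
$\bE_{\mu_0}f^2\leq G\cE_0/2$. The entropy inequality for the function
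$\log(1+\eps T)\mathbf 1_A$ gives
\[
\log(1+\eps T)\,\bE_{\mu_0}(f^2\mathbf 1_A)
\leq\Ent_{\mu_0}(f^2)+\log(1+\eps)\,\bE_{\mu_0}f^2\leq(1+\eps/2)\,G\cE_0.
\]
Split $\Delta=\bE_{\mu_0}(rf)$ according to $A^c$ and $A$, and apply the
Cauchy--Schwarz inequality to each part. As
$\bE_{\mu_0}(r^2\mathbf 1_{A^c})\leq T$ and $\bE_{\mu_0}r^2\leq1+\chi$, we find
\[
\Delta^2\leq\left(\sqrt{\frac T2}
+\sqrt{\frac{(1+\chi)(1+\eps/2)}{\log(1+\eps T)}}\right)^2G\cE_0.
\]
For $T=\chi/(\log\chi)^2$ and $\eps=1/\log\chi$, the squared bracket is
$(1+o(1))\chi/\log\chi$. The same bound holds with $\cE_1$ in place of $\cE_0$,
hence with $\cE=p\cE_1+q\cE_0$. So $I(p)\leq(1+o(1))G\chi/\log\chi$, where
$o(1)$ depends only on $\chi$, and \eqref{eq:chi} concludes the proof.
\end{proof}

\section{Optimal constants for mixtures of uniformly log-concave laws}
\label{se:lc}

Throughout this section, $\mu_\te$ has density $e^{-V_\te}$, where
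$V_\te\in C^1(\dR^d)$ and $V_\te(x)-|x|^2/2$ is convex. We measure the distance
between two components by
\[
\rho(\te,\te')=\sup_{x\in\dR^d}|\nabla V_\te(x)-\nabla V_{\te'}(x)|.
\]
For $\mu_\te=\cN(\te,\mathrm{Id})$ we have $\rho(\te,\te')=|\te-\te'|$ and
$\mu_\nu=\nu*\cN(0,\mathrm{Id})$. After a dilation, \eqref{eq:main1} and
\eqref{eq:main2} are therefore special cases of Theorems \ref{th:diam} and
\ref{th:conc}.

\subsection{Mixed families of bounded diameter}

\begin{thm}[The symmetric Gaussian mixture is extremal]\label{th:diam}
Let $a>0$ and $K(a)=\CP(\gamma_a)$. If $\rho(\te,\te')\leq2a$ for all
$\te,\te'$, then for every mixing law $\nu$,
\[
2\,\CP(\mu_\nu)\leq\CG(\mu_\nu)\leq2K(a).
\]
Both inequalities are equalities for
$\gamma_a\otimes\cN(0,1)^{\otimes(d-1)}$. Moreover,
\begin{equation}\label{eq:K}
1+a^2\leq K(a)\leq\sqrt{1+a^2}\,e^{a^2/2},
\qquad
K(a)\sim\Bigl(\frac\pi2\Bigr)^{3/2}\frac{e^{a^2/2}}a\quad(a\to\infty).
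\end{equation}
\end{thm}

In particular $\CG(\gamma_a)=2\CP(\gamma_a)$ for every $a$, as for a single
Gaussian. The proof rests on a criterion for the logarithmic Sobolev
inequality, Lemma \ref{le:max}, which is stated and proved just after it.

\begin{proof}[Proof of Theorem \ref{th:diam}]
By Theorem \ref{th:red}, it suffices to bound $\CG$ for the density
$e^{-V}=pe^{-V_1}+qe^{-V_0}$ with $0<p<1$. Let $U_i=V_i-|x|^2/2$ and
$\pi=pe^{V-V_1}$, so that
\[
\nabla V(x)=x+\pi(x)\nabla U_1(x)+(1-\pi(x))\nabla U_0(x).
\]
Take $x\neq y$, and put $r=|x-y|/2$ and $\mathbf e=(x-y)/|x-y|$. By convexity,
$\nabla U_i(x)\cdot\mathbf e\geq\nabla U_i(y)\cdot\mathbf e$. Hence
\begin{align*}
(\nabla V(x)-\nabla V(y))\cdot\mathbf e
&\geq2r+(\pi(x)-\pi(y))\,(\nabla U_1(y)-\nabla U_0(y))\cdot\mathbf e\\
&\geq2r-2a\,|\pi(x)-\pi(y)|.
\end{align*}
Now $\pi=(1+\tanh\zeta)/2$, where $\zeta=(V_0-V_1+\log(p/q))/2$ is
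$a$-Lipschitz. The increment of $\tanh$ over an interval of length $2ar$ is at
most $2\tanh(ar)$, so $|\pi(x)-\pi(y)|\leq\tanh(ar)$. We obtain
\[
(\nabla V(x)-\nabla V(y))\cdot\mathbf e\geq2b(r),\qquad b(r)=r-a\tanh(ar).
\]

The density of $\gamma_a$ is $g_a(x)=e^{-a^2/2}\varphi(x)\cosh(ax)$, and
$b=-g_a'/g_a$. The operator $w\mapsto-w''+bw'$ on $L^2(\gamma_a)$ is unitarily
equivalent to a Schr\"odinger operator whose potential $b^2/4-b'/2$ is even and
tends to $+\infty$. By Sturm--Liouville theory its spectrum is discrete and
simple, and the eigenfunction $w$ of the first nonzero eigenvalue
$\lambda=1/K(a)$ has exactly one zero. So $w$ is odd, and we take it positive
on $(0,\infty)$. We have $(g_aw')'=-\lambda g_aw$. Thus $g_aw'$ has a limit at
$+\infty$, which is zero because $w'\in L^2(\gamma_a)$. It follows that
$g_a(r)w'(r)=\lambda\int_r^\infty g_aw>0$ for $r\geq0$. Lemma \ref{le:max} now
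gives $\CG\leq2K(a)$.

For $\gamma_a\otimes\cN(0,1)^{\otimes(d-1)}$, functions of the first coordinate
show that $\CP\geq K(a)$, which forces both equalities. The estimates
\eqref{eq:K} are proved in Section \ref{ss:sym}.
\end{proof}

\begin{lem}[Logarithmic Sobolev inequality from a modulus of convexity]
\label{le:max}
Let $\mu$ have density $e^{-V}$ with $V\in C^1(\dR^d)$. Assume that, for some
continuous $b:[0,\infty)\to\dR$,
\begin{equation}\label{eq:mod}
(\nabla V(x)-\nabla V(y))\cdot\frac{x-y}{|x-y|}
\geq2b\Bigl(\frac{|x-y|}2\Bigr)\qquad(x\neq y).
\end{equation}
Let $\lambda>0$ and $w\in C^2([0,\infty))$ satisfy $w(0)=0$, and $w'>0$ and
$w''-bw'\leq-\lambda w$ on $(0,\infty)$. Then $\CG(\mu)\leq2/\lambda$.
\end{lem}

The corresponding bound $\CP(\mu)\leq1/\lambda$ is classical, by coupling
(Chen and Wang \cite{CW}) or by the two-point maximum principle (Andrews and
Clutterbuck \cite{AC}). We apply the latter method to the logarithm of an
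extremal function, obtained by minimization in the manner of Rothaus
\cite{Rot}. The quadratic term of the resulting equation cancels between the
two points, so that nothing is lost in the constant. A related use of
reflection coupling for Hamilton--Jacobi equations, with a hyperbolic tangent
modulus, appears in the work of Conforti \cite{Con}.

\begin{proof}[Proof of Lemma \ref{le:max}]
Fix $\lambda'\in(0,\lambda)$ and an open ball $B$ of radius $R$ centered at the
origin. Let $\mu_B$ be the normalized restriction of $\mu$ to $B$. It is enough
to prove the inequality for $\mu_B$ with constant $2/\lambda'$, and then to let
$\lambda'\uparrow\lambda$ and $R\to\infty$. Mollifying $V$ preserves
\eqref{eq:mod} and approximates $V$ uniformly on $B$, so we may assume that $V$
is smooth. Write $L=\Delta-\nabla V\cdot\nabla$, where $\Delta$ is here the
Laplacian.

\emph{Step 1: an extremal function.} For $\eps\in(0,1)$ and $s\geq0$, set
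\[
\ell_\eps(s)=\log\frac{s+\eps}{1+\eps s},\qquad
\Psi_\eps(s)=\int_1^s\ell_\eps(t)\,dt\geq0.
\]
The function $\ell_\eps$ is smooth and bounded, and
$0\leq s\ell_\eps'(s)\leq1$. Consider
\[
J(f)=\bE_{\mu_B}|\nabla f|^2-\frac{\lambda'}2\,\bE_{\mu_B}\Psi_\eps(f^2)
\]
on $\{f\in H^1(B):\bE_{\mu_B}f^2=1\}$. Since $\Psi_\eps$ is Lipschitz, the
second term is bounded on this set and continuous in $L^2$. By Rellich's
theorem $J$ has a minimizer $f$, and we may take $f\geq0$. For some constant
$m$, it is a weak solution of
\[
-Lf=\Bigl(\frac{\lambda'}2\ell_\eps(f^2)+m\Bigr)f\quad\text{in }B,
\qquad\partial_nf=0\quad\text{on }\partial B.
\]
The bracket is bounded. Iterated $W^{2,s}$ estimates followed by Schauder
estimates give $f\in C^2(\overline B)$. The strong maximum principle and Hopf's
lemma give $f>0$ on $\overline B$. Hence $u=\log f$ satisfies $\partial_nu=0$
and
\begin{equation}\label{eq:u}
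Lu+|\nabla u|^2=-F(u),\qquad
F(t)=\frac{\lambda'}2\ell_\eps(e^{2t})+m,\qquad0\leq F'\leq\lambda'.
\end{equation}

\emph{Step 2: a strict supersolution.} We claim that for small $\eta>0$ the
function $v(r)=w(r)+\eta\sqrt r$ satisfies
\begin{equation}\label{eq:v}
v''-bv'+\lambda'v<0\quad\text{on }(0,R].
\end{equation}
Indeed, the contribution of $w$ is at most $-(\lambda-\lambda')w<0$. That of
$\sqrt r$ is $-r^{-3/2}/4-b(r)r^{-1/2}/2+\lambda'r^{1/2}$, which is negative on
some interval $(0,r_0]$ and bounded on $[r_0,R]$. On the latter interval
$w\geq w(r_0)>0$, and the claim follows.

\emph{Step 3: $u$ is constant.} Suppose not. The quotient
$(u(x)-u(y))/(2v(|x-y|/2))$ extends continuously by $0$ to the diagonal of
$\overline B\times\overline B$, because $u$ is Lipschitz and
$v(r)\geq\eta\sqrt r$. It therefore reaches a maximum $c>0$ at a pair
$x\neq y$. At this pair the nonpositive function
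\[
Z(x',y')=u(x')-u(y')-2c\,v(|x'-y'|/2)
\]
vanishes. Put $r=|x-y|/2$ and $\mathbf e=(x-y)/|x-y|$. If $x\in\partial B$,
then the outward normal derivative of $Z$ in $x'$ equals
$-cv'(r)\,\mathbf e\cdot n(x)<0$, which is impossible at a maximum. The same
argument excludes $y\in\partial B$. So both points are interior, and
\[
\nabla u(x)=\nabla u(y)=c\,v'(r)\,\mathbf e.
\]
The second derivatives of $Z$ are nonpositive in the direction
$(\mathbf e,-\mathbf e)$ and in the directions $(\mathbf e_j,\mathbf e_j)$,
where $\mathbf e_2,\dots,\mathbf e_d$ is an orthonormal basis of
$\mathbf e^\perp$. Summing them gives $\Delta u(x)-\Delta u(y)\leq2cv''(r)$.
With \eqref{eq:mod} and \eqref{eq:v}, we get
\[
Lu(x)-Lu(y)\leq2c\,(v''-bv')(r)<-2c\lambda'v(r)=-\lambda'(u(x)-u(y)).
\]
On the other hand $|\nabla u(x)|=|\nabla u(y)|$, so \eqref{eq:u} gives
\[
Lu(x)-Lu(y)=F(u(y))-F(u(x))\geq-\lambda'(u(x)-u(y)).
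\]
This is a contradiction.

Consequently the minimizer is $f=1$, and $J\geq J(1)=0$. As $\eps\to0$ we have
$\Psi_\eps(s)\to s\log s-s+1$. Fatou's lemma yields
$\Ent_{\mu_B}(f^2)\leq(2/\lambda')\bE_{\mu_B}|\nabla f|^2$ whenever
$\bE_{\mu_B}f^2=1$, and hence for all $f$ by homogeneity.
\end{proof}

\subsection{Mixing laws with sub-Gaussian concentration}

We now drop the bound on the diameter. Say that $\nu$ is
\emph{$\kappa$-concentrated} if every measurable $h:\Theta\to\dR$ with
$|h(\te)-h(\te')|\leq\rho(\te,\te')$ is integrable and satisfies
\[
\bE_\nu e^{\lambda(h-\bE_\nu h)}\leq e^{\kappa^2\lambda^2/2}
\qquad(\lambda\in\dR).
\]
For a Borel set $A\subset\dR^d$ with $r$-neighborhood $A_r$, put
$\mu^+(A)=\liminf_{r\downarrow0}(\mu(A_r)-\mu(A))/r$.

\begin{thm}[From concentration to isoperimetry]\label{th:conc}
Let $\nu$ be $\kappa$-concentrated, with $\kappa>0$.
\begin{enumerate}
\item If $\kappa<1$, then for every Borel set $A$,
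\[
\mu_\nu^+(A)\geq\frac{1-\kappa^2}{1+\kappa^2}\,
\varphi\bigl(\Phi^{-1}(\mu_\nu(A))\bigr),
\qquad\text{and}\qquad
\CG(\mu_\nu)\leq2\Bigl(\frac{1+\kappa^2}{1-\kappa^2}\Bigr)^2.
\]
Both constants are optimal, for every such $\kappa$.
\item If $\kappa=1$, then $\CP(\mu_\nu)$ is bounded by a universal constant,
but $\CG(\mu_\nu)$ can be arbitrarily large.
\item If $\kappa>1$, then $\CP(\mu_\nu)$ can be arbitrarily large.
\end{enumerate}
\end{thm}

The mixing law need not satisfy any Poincar\'e inequality. For instance, round
a vector of law $\cN(0,s^2\mathrm{Id})$ to a point of a discrete set lying
within distance $R$. By Hoeffding's lemma and H\"older's inequality, the
resulting law is $(s+R)$-concentrated for the Euclidean distance, whatever the
dimension.

We use three classical facts. First, each uniformly log-concave law $\mu$ of
the kind considered here satisfies, by \cite{BL},
\begin{equation}\label{eq:BL}
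\mu(A_r)\geq\Phi\bigl(\Phi^{-1}(\mu(A))+r\bigr).
\end{equation}
Second, if a law with a density satisfies
$\mu^+(A)\geq c\,\varphi(\Phi^{-1}(\mu(A)))$ for all $A$, then
$\CG(\mu)\leq2/c^2$, see \cite{BL,BM}. Third, if it satisfies
$\mu^+(A)\geq c\min(\mu(A),1-\mu(A))$ for all $A$, then $\CP(\mu)\leq4/c^2$ by
Cheeger's inequality. The idea of applying \eqref{eq:BL} to each component is
also used by Liehr \cite{Lie}, for the Cheeger constant of a mixture of two
Gaussians.

\begin{proof}[Proof of Theorem \ref{th:conc}]
Let $0<\mu_\nu(A)<1$. All the components are equivalent to the Lebesgue
measure, so $h(\te)=\Phi^{-1}(\mu_\te(A))$ is finite. Integrating \eqref{eq:BL}
over $\te$ and letting $r\to0$, we get
\[
\mu_\nu(A)=\bE_\nu\Phi(h),\qquad\mu_\nu^+(A)\geq\bE_\nu\varphi(h).
\]
By Lemma \ref{le:shift} below, $h$ is $1$-Lipschitz for $\rho$. Lemma
\ref{le:scalar} therefore applies to $h$ under $\nu$, and the facts recalled
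above give the positive statements. The optimality of the constants and the
negative statements are proved in Section \ref{ss:far}.
\end{proof}

\begin{lem}[Sub-Gaussian arguments of the Gaussian profile]\label{le:scalar}
Let $X$ be an integrable real random variable such that
$\bE e^{\lambda(X-\bE X)}\leq e^{\kappa^2\lambda^2/2}$ for all real $\lambda$,
and define $t$ by $\bE\Phi(X)=\Phi(t)$. If $\kappa<1$, then
\[
\bE\varphi(X)\geq\frac{1-\kappa^2}{1+\kappa^2}\,\varphi(t).
\]
If $\kappa=1$, then $\bE\varphi(X)\geq c_0\min(\Phi(t),\Phi(-t))$ for a
universal constant $c_0>0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{le:scalar}]
The function $\psi=\varphi/\Phi=(\log\Phi)'$ is convex and satisfies
$-1<\psi'<0$, see \cite{Sam}. Changing $(X,t)$ into $(-X,-t)$ if necessary, we
may assume that $\bE X\leq t$. Let $Q$ have density $\Phi(X)/\Phi(t)$ with
respect to the underlying probability $\mathbf P$, and let $y=\bE_QX$. Jensen's
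inequality, for the convex function $\psi$ and for the concave function
$\log\Phi$, gives
\begin{equation}\label{eq:jensen}
\bE\varphi(X)=\Phi(t)\,\bE_Q\psi(X)\geq\Phi(t)\psi(y)
\end{equation}
and
\[
0\leq\KL(Q|\mathbf P)\leq\log\Phi(y)-\log\Phi(t)=\int_t^y\psi.
\]
In particular $y\geq t$. The entropy inequality for $\lambda(X-\bE X)$,
optimized over $\lambda>0$, gives $y-\bE X\leq\kappa\sqrt{2\KL(Q|\mathbf P)}$.
Using $\bE X\leq t$ and then the convexity of $\psi$, we find
\[
(y-t)^2\leq2\kappa^2\int_t^y\psi\leq\kappa^2(y-t)\bigl(\psi(t)+\psi(y)\bigr).
\]
Since $\psi'>-1$, it follows that
\begin{equation}\label{eq:key}
\psi(t)-\psi(y)\leq y-t\leq\kappa^2\bigl(\psi(t)+\psi(y)\bigr).
\end{equation}
Thus $(1+\kappa^2)\psi(y)\geq(1-\kappa^2)\psi(t)$, and \eqref{eq:jensen} proves
the first claim.

Let now $\kappa=1$. Note that $x+\psi(x)=-\psi'(x)/\psi(x)$ is increasing and
that $\psi(0)<1$. If $t\leq0$, then \eqref{eq:key} gives
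$y\leq\psi(0)+\psi(y)$. Hence $y\leq2$ and
$\bE\varphi(X)\geq\psi(2)\Phi(t)$. If $t>0$, then $y-t\leq2\psi(t)$, so
\[
\log\frac{\psi(t)}{\psi(y)}\leq(y-t)(y+\psi(y))
\leq2\psi(t)(t+3\psi(t))\leq-6\psi'(t)\leq6.
\]
Therefore $\bE\varphi(X)\geq e^{-6}\varphi(t)\geq e^{-6}\psi(0)\Phi(-t)$.
\end{proof}

The next lemma is the Gaussian shift inequality when the components are
translates of a Gaussian. In general it is essentially a result of Gopi, Lee
and Liu \cite{GLL}, and we include a proof for completeness.

\begin{lem}[Shift inequality]\label{le:shift}
If $0<\mu_0(A)<1$, then
$|\Phi^{-1}(\mu_1(A))-\Phi^{-1}(\mu_0(A))|\leq\rho(0,1)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{le:shift}]
Assume that $\rho=\rho(0,1)$ is finite, so that $W=V_0-V_1$ is
$\rho$-Lipschitz. For $s\in[0,1]$, the law $m_s$ with density proportional to
$e^{-V_0+sW}$ satisfies \eqref{eq:BL}. Let $F$ be the distribution function of
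$W$ under $m_s$, and let $g=F^{-1}\circ\Phi$. Applying \eqref{eq:BL} to
$\{W\leq g(z)\}$ shows that $g(z+r)\leq g(z)+\rho r$ for $r>0$. In other words
$z\mapsto\rho z-g(z)$ is nondecreasing. Let $N\sim\cN(0,1)$ and
$m_s(A)=\Phi(-z)$. By rearrangement, and because two nondecreasing functions of
$N$ have nonnegative covariance,
\[
\frac d{ds}m_s(A)=\Cov_{m_s}(\mathbf 1_A,W)
\leq\Cov(\mathbf 1_{N>z},g(N))
\leq\rho\,\Cov(\mathbf 1_{N>z},N)=\rho\,\varphi(z).
\]
Hence the derivative of $\Phi^{-1}(m_s(A))$ is at most $\rho$. Integrate over
$[0,1]$, and then exchange the two laws.
\end{proof}

\section{Gallery of extremal two-component mixtures}\label{se:gal}

All the examples are on the real line. Taking products with a standard Gaussian
carries the Gaussian ones to any dimension.

\subsection{Two Gaussians with equal weights}\label{ss:sym}

\noindent\textbf{Setting.} Here $\mu_0=\cN(-a,1)$, $\mu_1=\cN(a,1)$ and
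$\mu_{1/2}=\gamma_a$.

\noindent\textbf{Claim.} The constant $K(a)=\CP(\gamma_a)$ satisfies
\eqref{eq:K}.

\noindent\textbf{Proof.} The lower bound $1+a^2$ is the variance of $\gamma_a$.
Since $\cosh x\leq e^{x^2/2}$, the quantity of Lemma \ref{le:over} satisfies
\[
H(1/2)=e^{-a^2/2}\int_\dR\frac{\varphi(x)}{\cosh(ax)}\,dx
\geq\frac{e^{-a^2/2}}{\sqrt{1+a^2}},
\]
which gives the upper bound. Next, \eqref{eq:two1} shows that
$0\leq K(a)-I(1/2)/4\leq1$, where
\[
I(1/2)=\int_\dR\frac{(\Phi(x+a)-\Phi(x-a))^2}{g_a(x)}\,dx
\]
by \cite[Lemma 4.3]{CM}. The region $|x|>a$ contributes at most
$4\int_0^\infty(1-\Phi)^2/\varphi<\infty$. With $x=s/a$, the rest equals
\[
\frac{\sqrt{2\pi}\,e^{a^2/2}}a\int_{-a^2}^{a^2}
\bigl(\Phi(s/a+a)-\Phi(s/a-a)\bigr)^2\,\frac{e^{s^2/(2a^2)}}{\cosh s}\,ds.
\]
The integrand is at most $2e^{-|s|/2}$, so the integral tends to
$\int_\dR ds/\cosh s=\pi$. This gives the equivalent of $K(a)$.\qed

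\subsection{Two Bernoulli laws joined by a thin bridge}\label{ss:bridge}

\noindent\textbf{Setting.} Given $\chi>0$, define $\eps\in(0,1/2)$ by
$\chi=(1-2\eps)^2/(\eps(1-\eps))$. Let $\mathcal B(s)$ be the Bernoulli law of
parameter $s$ and let $\mathcal U$ be the uniform law on $[0,1]$. For small
$\eta>0$, set
\[
\mu_0=(1-\eta)\mathcal B(\eps)+\eta\,\mathcal U,\qquad
\mu_1=(1-\eta)\mathcal B(1-\eps)+\eta\,\mathcal U.
\]
Both chi-square divergences equal $(1-\eta)\chi$.

\noindent\textbf{Claim.} We have $M_{\mathrm{PI}}(\chi)\geq1+\chi/4$ and
$M_{\mathrm{GI}}(\chi)\geq1/(2\Lambda(\eps)\eps(1-\eps))$. The last quantity is
equivalent to $\chi/(2\log\chi)$ as $\chi\to\infty$.

\noindent\textbf{Proof.} Let $D=\int_0^1f'^2$, so that
$\eta D\leq\bE_{\mu_i}f'^2$. The oscillations of $f$ and of $|f|$ on $[0,1]$
are at most $\sqrt D$. Decompose the variance and the entropy along the two
parts of $\mu_i$, as in the proof of Theorem \ref{th:two}. The inequalities for
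Bernoulli laws and for $\mathcal U$ give
\begin{align*}
\Var_{\mu_i}(f)&\leq\bigl(\eps(1-\eps)+2\eta\bigr)D,\\
\Ent_{\mu_i}(f^2)&\leq\bigl(\Lambda(\eps)\eps(1-\eps)
+\eta\,\CG(\mathcal U)+\eta\Lambda(\eta)\bigr)D.
\end{align*}
Hence $\eta P\leq\eps(1-\eps)+o(1)$ and
$\eta G\leq\Lambda(\eps)\eps(1-\eps)+o(1)$ as $\eta\to0$. On the other hand,
there are smooth functions with $f(0)=f'(0)=f'(1)=0$, $f(1)=1$ and $D$
arbitrarily close to $1$. They show that
\[
\CG(\mu_{1/2})\geq2\,\CP(\mu_{1/2})\geq\frac{1-\eta}{2\eta}.
\]
Let $\eta\to0$. It remains to note that $1/(4\eps(1-\eps))=1+\chi/4$, and that
$\eps\sim1/\chi$ as $\chi\to\infty$.\qed

\subsection{A distant Gaussian with a small weight}\label{ss:far}

\noindent\textbf{Setting.} Fix $\kappa>0$. Take $\mu_0=\cN(0,1)$ and
$\mu_1=\cN(D,1)$ with $D=\kappa\sqrt{2\Lambda(p)}$, and let $p\to0$. The
optimal Laplace bound for Bernoulli laws \cite[Lemma 3.3]{CM} shows that the
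mixing law is $\kappa$-concentrated. Mixtures of this type were used in
\cite{BJPR} for the regime $\kappa>1$.

\noindent\textbf{Claim.} If $\kappa<1$, then
$\CG(\mu_p)\to2(1+\kappa^2)^2/(1-\kappa^2)^2$. If $\kappa=1$, then
$\CG(\mu_p)\to\infty$. If $\kappa>1$, then $\CP(\mu_p)\to\infty$.

\noindent\textbf{Proof.} The density of $\mu_p$ is
$e^{-V(x)}=q\varphi(x)(1+e^{D(x-x_*)})$, where
\[
x_*=\frac D2+\frac{\log(q/p)}D=\frac D2(1+\kappa^{-2})+o(1)
\]
is the point at which the two weighted components have the same density. On
$[x_*+1,x_*+2]$ we have $V=x_*^2/2+O(D)$ and $V'=x_*-D+O(1)$. Fix a smooth
function $g$ supported in $[1,2]$ with $\int g^2=1$, and let
$f(x)=g(x-x_*)e^{V(x)/2}$. Then $\bE_{\mu_p}f^2=1$ and
\begin{align*}
\Ent_{\mu_p}(f^2)&=\int g(s)^2\bigl(\log g(s)^2+V(x_*+s)\bigr)\,ds
=\frac{x_*^2}2+O(D),\\
\bE_{\mu_p}f'^2&=\int\Bigl(g'(s)+\frac{g(s)V'(x_*+s)}2\Bigr)^2ds
=\frac{(x_*-D)^2}4+O(1+|x_*-D|).
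\end{align*}
If $\kappa<1$, then $x_*/(x_*-D)\to(1+\kappa^2)/(1-\kappa^2)$. So the ratio of
these two quantities tends to the upper bound of Theorem \ref{th:conc}. This
also shows that the isoperimetric constant of that theorem is optimal, since a
better one would improve the bound on $\CG$. If $\kappa=1$, then $x_*-D\to0$
and the ratio tends to infinity.

If $\kappa>1$, then $D-x_*\to+\infty$. Take a smooth $f$ with $|f'|\leq2$,
equal to $0$ on $(-\infty,x_*]$ and to $1$ on $[x_*+1,\infty)$. For small $p$,
\[
\Var_{\mu_p}(f)\geq\mu_p(f=0)\,\mu_p(f=1)\geq\frac{pq}4,
\qquad
\bE_{\mu_p}f'^2\leq8p\,\varphi(D-x_*-1)=o(p).
\]
Hence $\CP(\mu_p)\to\infty$.\qed

\end{document}
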